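\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\aav}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Incoming boundary condition: short proofs]{The Boltzmann equation with incoming boundary condition: short proofs of global existence and of the Navier--Stokes limit}
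\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Zhang obtained global renormalized solutions of the cutoff Boltzmann equation in a bounded domain with prescribed incoming data, and their limit to the Navier--Stokes--Fourier system with Dirichlet conditions. We give short proofs of both theorems, for the same kernels and data. The interior arguments are included: neither the DiPerna--Lions theorem nor an earlier hydrodynamic limit is used. We also show that the convergence to the fluid limit is strong.
\end{abstract}
\maketitle

\section{Introduction}

The density $F(t,x,v)\ge0$ of a dilute gas in a bounded domain $\Omega\subset\R^3$ obeys the Boltzmann equation
\begin{equation}\label{BE}
\partial_tF+v\cdot\nabla_xF=\Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
The initial density is only assumed to have finite mass, energy and entropy:
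\begin{equation}\label{IC}
F_0\ge0,\qquad \iint_{\Omega\times\R^3}F_0(1+|v|^2+|\log F_0|)\,dv\,dx<\infty .
\end{equation}

In the whole space, global solutions for such data are due to DiPerna and Lions \cite{DL89,DL91}. Walls were treated by Hamdache \cite{H}, by Arkeryd and Cercignani \cite{AC}, and by Mischler \cite{M}, who obtained Maxwell's boundary condition as an equality.

Bardos, Golse and Levermore \cite{BGL} began the derivation of incompressible fluid equations from these solutions. The Navier--Stokes limit was proved by Golse and Saint-Raymond \cite{GS04,GS09}, and for a class of kernels including soft potentials by Levermore and Masmoudi \cite{LM}. For Maxwell's boundary condition see \cite{MS,JM}.

Jiang and Zhang \cite{JZ} prove two theorems for the incoming boundary condition. Their existence theorem rests on the stability results of \cite{DL89,L94} and on Mischler's theory of traces and renormalized convergence. Their Navier--Stokes limit takes its whole interior part from \cite{LM}. We prove both theorems directly, using three observations.

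\begin{enumerate}
\item On a characteristic where the collision frequency has a bounded integral, the density is controlled by its outgoing value. There the \emph{unrenormalized} collision terms converge weakly in $L^1$. This gives the equation and the trace at once, without sub- and supersolutions or strong compactness of the densities.
\item In the fluid limit, the truncated fluctuation is bounded by $1/\eps$, and the part of its source that is not bounded in $L^2$ is a small multiple of $\eps$ in $L^1$. So the $L^2$ averaging lemma already excludes concentrations in $x$. The $L^1$ mixing lemma of \cite{GS02}, on which \cite{GS04,GS09,LM} depend, and its hypoelliptic variant \cite{AS} are not needed.
\item Both traces of the fluctuation are small, so test functions need no boundary condition. Testing with a free sound wave, which leaves $\Omega$ by Huygens' principle, removes the acoustic modes. This replaces the compensated compactness argument of \cite{LiM}. It also gives strong convergence, which for Maxwell's condition was obtained by constructing boundary layers \cite{JM}.
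\end{enumerate}

Several ingredients are borrowed. The truncation of the product $FF_*$ is Arkeryd's \cite{A}. Discarding bad characteristics is a device of Arkeryd and Nouri in stationary problems; see for instance \cite{AN}. The comparison of gain and loss terms and the identification of products by averaging come from \cite{DL89,DL91}. The square-root variables, the relaxation estimate, the splitting of the source and the decomposition of the fluxes are adapted from \cite{GS09}. The $L^p$ theory of the linearized operator is from \cite{LM}. Dispersion of sound was used for low Mach number limits in the whole space in \cite{DG}. We read the Dirichlet condition off the limiting transport equation, as in \cite{MS,JZ}.

\subsection{Boltzmann collision kernels}
With the usual notation $F_*=F(v_*)$, $F'=F(v')$, $F'_*=F(v'_*)$,
\[
\Q(F,F)=\int_{\R^3\times\Sp}(F'F'_*-FF_*)\,b(v-v_*,\omega)\,dv_*d\omega,
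\qquad v',v'_*=\tfrac{v+v_*}2\pm\tfrac{|v-v_*|}2\omega .
\]
The kernel $b\ge0$ depends only on $|v-v_*|$ and $\kappa\cdot\omega$, where $\kappa=(v-v_*)/|v-v_*|$. The \emph{collision symmetries} send $(v,v_*,\omega)$ to $(v',v'_*,\kappa)$ and to $(v_*,v,-\omega)$. They preserve $b$ and Lebesgue measure. For the existence theorem we assume
\begin{equation}\label{cutoff}
\bar b=\int_{\Sp}b\,d\omega\in L^1_{loc}(\R^3),\qquad
\int_{|v|\le R}\bar b(v-v_*)\,dv=o(|v_*|^2)\ \text{ as }|v_*|\to\infty,\ \text{for all }R .
\end{equation}

Put $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $w=1+|v|$ and $a=\bar b*M$. For the fluid limit we make the assumptions of \cite{JZ}, which imply \eqref{cutoff}.
\begin{itemize}
\item[(K1)] $b=|v-v_*|^\gamma\hat b(\kappa\cdot\omega)$, with $-3<\gamma\le1$ and $\hat b$ even and integrable on $\Sp$.
\item[(K2)] $a\ge C_aw^\alpha$ for some $C_a>0$ and $\alpha\in\R$.
\item[(K3)] $\bar b(v-v_*)/(aa_*)$ is bounded in $L^s(a_*M_*dv_*)$ uniformly in $v$, for some $s>1$.
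\item[(K4)] $\mathcal K^+f=\frac1{2a}\int(f'+f'_*)\,bM_*\,dv_*d\omega$ is compact on $L^2(aM\,dv)$.
\end{itemize}

\subsection{Incoming boundary condition}
Let $\partial\Omega$ be of class $C^2$, with outer normal $\mathrm n$ and surface measure $d\sigma$. Write $\OO=\Omega\times\R^3$, $\OO_T=(0,T)\times\OO$ and $\OO_T^R=\OO_T\cap\{|v|\le R\}$. Let $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^3:\pm v\cdot\mathrm n>0\}$ and $d\mu=|v\cdot\mathrm n|\,dv$. The trace $\gamma F$ has parts $\gamma_\pm F$ on $\Sigma_\pm$, and we prescribe
\begin{equation}\label{BC}
\gamma_-F=Z\ge0,\qquad \int_0^T\!\!\int_{\Sigma_-}Z(1+|v|^2+|\log Z|)\,d\mu\,d\sigma\,dt<\infty\quad\text{for all }T .
\end{equation}

\subsection{Incompressible Navier--Stokes limit}
For a Knudsen number $0<\eps\le1$ the scaled problem is
\begin{equation}\label{BEe}
\T F_\eps=\eps^{-1}\Q(F_\eps,F_\eps),\qquad F_\eps|_{t=0}=F^0_\eps,\qquad\gamma_-F_\eps=Z_\eps,
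\end{equation}
where $\T=\eps\partial_t+v\cdot\nabla_x$. We write $F_\eps=MG_\eps=M(1+\eps g_\eps)$. The limiting system is
\begin{equation}\label{NSF}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u,\qquad\operatorname{div}u=0,\qquad
\partial_t\theta+u\cdot\nabla\theta=k\Delta\theta,
\end{equation}
with $u=0$ and $\theta=0$ on $\partial\Omega$.

\section{Preliminaries and main results}

Fix $\eps$ and $T$. The entrance and exit sets of $\OO_T$ are
\[
\Gamma_-^T=(\{0\}\times\OO)\cup((0,T)\times\Sigma_-),\qquad
\Gamma_+^T=(\{T\}\times\OO)\cup((0,T)\times\Sigma_+).
\]
They carry the measure $dm$, equal to $\eps\,dx\,dv$ on the time slices and to $d\mu\,d\sigma\,dt$ on the lateral parts.

A \emph{chord} is a maximal open segment $s\mapsto(t+\eps s,x+sv,v)$, $0<s<\ell$, contained in $\OO_T$. Its length satisfies $\ell\le\min(T/\eps,\operatorname{diam}\Omega/|v|)$. For each $v$, apply the area formula to the projection of the boundary of $(0,T)\times\Omega$ along $(\eps,v)$. It shows that almost every line meets this boundary transversally and finitely often. It also shows that either endpoint identifies the set of chords with $(\Gamma_\pm^T,m)$, that the two identifications give the same measure, and that
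\begin{equation}\label{fubini}
\int_{\OO_T}f=\int_{\text{chords}}\int_0^\ell f(s)\,ds\,dm .
\end{equation}
Convexity of $\Omega$ is not needed.

\begin{lemma}[Green formula]\label{L:green}
Let $f,S\in L^1(\OO_T^R)$ for all $R$. Suppose that on almost every chord $f$ is absolutely continuous with $df/ds=S$, and that its end values are locally $m$-integrable. Then
\begin{equation}\label{green}
\int_{\Gamma^T_+}f\psi\,dm-\int_{\Gamma^T_-}f\psi\,dm=\int_{\OO_T}(f\,\T\psi+S\psi)
\qquad\text{for }\psi\in C_c^\infty([0,T]\times\bar\Omega\times\R^3).
\end{equation}
Conversely, let $f$ be bounded and satisfy \eqref{green} with some bounded boundary values. Then, up to a null set, $f$ is as above and these boundary values are its end values.
\end{lemma}

\begin{proof}
For \eqref{green}, integrate $d(f\psi)/ds$ over the chords. Conversely, $\T=\eps\partial_t$ in the variables $(t,x-tv/\eps,v)$, so interior test functions give the absolute continuity. The first part then applies, and comparing the two formulas identifies the end values.
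\end{proof}

We use the $L^2$ averaging lemma of \cite{GLPS}: if $\xi(v)$ is bounded with compact support, then
\begin{equation}\label{GLPS}
\Big\|\int f\xi\,dv\Big\|_{H^{1/2}(\R^4)}\le C_\xi\big(\|f\|_{L^2(\R^7)}+\|(\partial_t+v\cdot\nabla_x)f\|_{L^2(\R^7)}\big).
\end{equation}
Rescaling time gives the same bound for $\T$, uniformly in $\eps$, with the norm of $L^2_tH^{1/2}_x$ on the left. The following consequence serves in both proofs. Let $D=(0,T)\times\Omega$ and $V_R=\{1/R\le|v|\le R\}$.

\begin{lemma}\label{L:avg}
Let $|f|\le N$, and let $f$ be absolutely continuous on almost every chord with $df/ds=S_1+S_2$. Let $\xi(v)$ be bounded and supported in $V_R$. Then $\int f\xi\,dv=\rho_1+\rho_2$ on $D$, where
\[
\|\rho_1\|_{L^2_tH^{1/2}_x}\le C\|S_1\|_{L^2},\qquad
\|\rho_2\|_{L^2(D)}^2\le C\big(\|f\|^2_{L^2(\Gamma_+^T\cup\Gamma_-^T)}+N\|S_2\|_{L^1}\big).
\]
The norms on the right are taken over $v\in V_R$, and $C$ depends only on $\xi,R,\Omega$. If $\eps=1$, the first bound holds in $H^{1/2}(\R^4)$.
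\end{lemma}

\begin{proof}
On a chord with $v\in V_R$ we have $\ell\le R\operatorname{diam}\Omega$. Put $f_1(s)=\int_0^sS_1-\frac s\ell\int_0^\ell S_1$, and let $\tilde f$ be $f_1$ clipped to $[-N,N]$. This function vanishes at both ends, and its derivative has $L^2(0,\ell)$ norm at most that of $S_1$. Its extension by zero therefore satisfies $\|\tilde f\|_{L^2(\R^7)}+\|\T\tilde f\|_{L^2(\R^7)}\le C\|S_1\|_{L^2}$. Take $\rho_1=\int\tilde f\xi\,dv$ and use \eqref{GLPS}. Next,
\[
(f-f_1)(s)=\big(1-\tfrac s\ell\big)f(0)+\tfrac s\ell f(\ell)+\int_0^\ell\big(\one_{\tau<s}-\tfrac s\ell\big)S_2(\tau)\,d\tau .
\]
Since $|f-\tilde f|\le\min(|f-f_1|,2N)$, we get $|f-\tilde f|^2\le2f(0)^2+2f(\ell)^2+4N\int_0^\ell|S_2|$. Integrate this using \eqref{fubini}.
\end{proof}

On $\Gamma_-^T$ the letter $F$ stands for the data $(F_0,Z)$, and on $\Gamma^T_+$ for $(F(T),\gamma_+F)$.

\begin{definition}\label{def}
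Let $0\le F\in C([0,\infty);\mathcal D'(\OO))\cap L^\infty_{loc}([0,\infty);L^1(\OO))$, and let $\gamma_+F\ge0$ be integrable on each $(0,T)\times\Sigma_+$. We call $F$ a renormalized solution of \eqref{BEe} if the following holds for every $T$ and every $\beta\in C^1([0,\infty))$ with $0\le\beta'(z)\le C/(1+z)$. The function $S=\eps^{-1}\beta'(F)\Q(F,F)$ is integrable on each $\OO_T^R$, and \eqref{green} holds with $f=\beta(F)$.
\end{definition}

\subsection{Existence of renormalized solutions}
Let $h(z)=z\log z-z+1$ and $e(y,z)=(y-z)\log(y/z)$, extended lower semicontinuously to $[0,\infty)^2$. Put
\[
H(F|M)=\int_\OO h(F/M)M,\qquad \mathcal D(F)=\tfrac14\int_{\OO\times\R^3\times\Sp}b\,e(F'F'_*,FF_*).
\]

\begin{theorem}\label{T1}
Assume \eqref{IC}, \eqref{cutoff} and \eqref{BC}, and take $\eps=1$. Then \eqref{BE} has a global renormalized solution $F\in C([0,\infty);L^1(\OO))$ with the following properties for every $t>0$.
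\begin{itemize}
\item Bounds on the solution and its traces:
$\sup_{\tau\le t}\int_{\Gamma^\tau_\pm}F(1+|v|^2+|\log F|)\,dm<\infty$.
\item Local conservation of mass: $\partial_t\int F\,dv+\operatorname{div}\int vF\,dv=0$. The normal trace of $\int vF\,dv$, defined by Green's formula, equals $\mathrm n\cdot\int v\,\gamma F\,dv$.
\item Local conservation of momentum, with a matrix-valued measure $\mathbf W$ as defect:
\[
\partial_t\int vF\,dv+\operatorname{div}\int v\otimes v\,F\,dv+\operatorname{div}\mathbf W=0 .
\]
\item Global conservation of momentum and energy inequality:
\[
\int_{\Gamma_+^t}vF\,dm=\int_{\Gamma_-^t}vF\,dm,\qquad\int_{\Gamma_+^t}|v|^2F\,dm\le\int_{\Gamma_-^t}|v|^2F\,dm .
\]
\item Entropy inequality:
\begin{equation}\label{ent}
\int_{\Gamma_+^t}h(F/M)M\,dm+\frac1\eps\int_0^t\mathcal D(F)\,d\tau\le\int_{\Gamma_-^t}h(F/M)M\,dm .
\end{equation}
\end{itemize}
\end{theorem}

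Rescaling $t$ and $b$ gives solutions of \eqref{BEe} that satisfy \eqref{ent}, for every $\eps$.

\subsection{Navier--Stokes limit}
Write $\av f=\int fM\,dv$ and $[f]=f'+f'_*-f-f_*$. The linearized operator is $\cL f=-\int[f]\,bM_*\,dv_*d\omega$. Let $\cN=\operatorname{span}\{1,v_1,v_2,v_3,|v|^2\}$, and let $\Pi$ be the orthogonal projection onto $\cN$ in $L^2(M\,dv)$. Put
\[
A=v\otimes v-\tfrac13|v|^2I,\qquad B=\tfrac12(|v|^2-5)v,\qquad
\nu=\tfrac1{10}\av{\hat A:A},\qquad k=\tfrac2{15}\av{\hat B\cdot B},
\]
where $\hat A,\hat B\perp\cN$ solve $\cL\hat A=A$ and $\cL\hat B=B$ (Lemma \ref{L:lin}). The Leray projection $\mathbf P$ of $L^2(\Omega)$ maps fields that are smooth on $\bar\Omega$ to bounded fields, by elliptic regularity. It thus acts on $L^1$ by transposition.

\begin{theorem}\label{T2}
Assume {\rm(K1)--(K4)}. Let $F_\eps$ be renormalized solutions of \eqref{BEe} that satisfy \eqref{ent}, with
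\[
H(F_\eps^0|M)\le C_0\eps^2,\qquad\int_0^\infty\!\!\int_{\Sigma_-}h(Z_\eps/M)M\,d\mu\,d\sigma\,dt\le C_1\eps^3 .
\]
Suppose that $\mathbf P\av{vg_\eps(0)}\to u_0$ and $\av{(\frac15|v|^2-1)g_\eps(0)}\to\theta_0$ in distributions. Then every sequence $\eps\to0$ has a subsequence along which
\[
g_\eps\to g=u\cdot v+\tfrac12\theta\,(|v|^2-5)\quad\text{strongly in }L^1(\OO_T;w^2M\,dv\,dx\,dt)\text{ for all }T .
\]
The pair $(u,\theta)\in L^\infty_tL^2(\Omega)\cap L^2_tH^1_0(\Omega)$ is a weak solution of \eqref{NSF} with initial data $(u_0,\theta_0)$, and for all $t$
\begin{equation}\label{energy}
\int_\Omega\big(\tfrac12|u|^2+\tfrac54\theta^2\big)(t)\,dx+\int_0^t\!\!\int_\Omega\big(\nu|\nabla u|^2+\tfrac52k|\nabla\theta|^2\big)\le C_0+C_1 .
\end{equation}
Moreover, $\mathbf P\av{vg_\eps}\to u$ and $\av{(\frac15|v|^2-1)g_\eps}\to\theta$ in $C([0,\infty);\mathcal D'(\R^3))$. The same holds with $\tilde g_\eps=g_\eps/(1+\eps^2g_\eps^2)$ in place of $g_\eps$.
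\end{theorem}

\begin{remark}
These are the two theorems of \cite{JZ}, where only weak convergence of $g_\eps$ is asserted and a Leray solution means a weak solution with \eqref{energy}. We read the printed statements in the standard way. Boundary integrals are taken against $d\mu$, entropies carry the weight $M$, the bounds in the existence theorem are local in time, and $\mathcal K^+$ is as in \cite{LM}. In \cite{JZ} the integrability of $\beta'(F)\Q(F,F)$ is printed without a restriction on $v$. It is quoted there from \cite{DL89,L94}, where it holds on bounded sets of velocities. That local form is the one the weak formulation uses, and the one we prove.
\end{remark}

\section{Estimates for the approximate system}

In this section and the next, $\eps=1$. Let $F_{\rm in}=(F_0,Z)$, and define
\[
F^n_{\rm in}=\min\big(\max(F_{\rm in},M/n),nM\big),\qquad b_n=b\,\one_{\{b+|v|^2+|v_*|^2\le n\}} .
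\]
Then $h(F^n_{\rm in}/M)\le h(F_{\rm in}/M)$, and $F^n_{\rm in}\to F_{\rm in}$ in $L^1(\Gamma_-^T;w^2dm)$ by dominated convergence. On each chord we solve
\begin{equation}\label{app}
F^n(s)=F^n_{\rm in}+\int_0^s\Q_n,\qquad\Q_n=\int b_n(P_n'-P_n)\,dv_*d\omega,
\end{equation}
where $P_n=\min(F^nF^n_*,n)$ and $P_n'=\min(F^{n\prime}F^{n\prime}_*,n)$.

\begin{lemma}\label{L:app}
Problem \eqref{app} has a global solution $F^n>0$. For $\xi\in\cN$, $\varphi\in C^\infty([0,t]\times\bar\Omega)$ and $t\le T$,
\begin{gather}
\int_{\Gamma_+^t}F^n\xi\varphi\,dm-\int_{\Gamma_-^t}F^n\xi\varphi\,dm=\int_{\OO_t}F^n\xi\,\T\varphi,\label{cons}\\
\int_{\Gamma_+^t}h(F^n/M)M\,dm+\frac14\int_{\OO_t\times\R^3\times\Sp}b_n\,e(P'_n,P_n)\le\int_{\Gamma_-^t}h(F_{\rm in}/M)M\,dm,\label{entn}\\
\int_{\Gamma^t_+}F^n(1+|v|^2+|\log F^n|)\,dm\le C_T .\label{bound}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\Q_n|\le C_n\one_{|v|^2\le n}$. Inside $\Q_n$, clip the unknown to $[0,n+C_nT]$. The operator becomes globally Lipschitz on $L^\infty$, so Picard iteration gives a unique bounded solution on $\OO_T$. It satisfies $F^n\le nM+C_nT\one_{|v|^2\le n}$ and $dF^n/ds\ge-C\max(F^n,0)$. Hence the clipping is inactive and $\log(F^n/M)$ is bounded. By uniqueness, the solutions for different $T$ agree.

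The collision symmetries give $\int\Q_n\xi\,dv=0$, whence \eqref{cons}. They also give
\[
-\int\Q_n\log\frac{F^n}M\,dv=\frac14\int b_n(P_n'-P_n)\log\frac{F^{n\prime}F^{n\prime}_*}{F^nF^n_*}\ge\frac14\int b_n\,e(P_n',P_n).
\]
Integrating $\frac d{ds}\big(Mh(F^n/M)\big)$ over the chords yields \eqref{entn}. Finally, Young's inequality $yz\le h(z)+e^y$ shows that, for any $F=MG\ge0$,
\begin{equation}\label{young}
F(1+|v|^2+|\log F|)\le C\big(h(G)+e^{|v|^2/4}\big)M .
\end{equation}
So \eqref{entn} implies \eqref{bound}.
\end{proof}

\section{Weak compactness and global existence}

We prove Theorem \ref{T1}. Subsequences are extracted without relabeling, and diagonally in $T$. By \eqref{bound} and the Dunford--Pettis theorem, $F^n\weak F$ in $L^1(\OO_T)$. The convergence persists with any locally bounded weight that is $o(|v|^2)$. By \eqref{cutoff}, therefore,
\begin{equation}\label{lin}
bF^n_*\weak bF_*\quad\text{in }L^1(\OO_T^R\times\R^3\times\Sp).
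\end{equation}
For $N>1$ we have
\begin{equation}\label{gl}
y\le Nz+e(y,z)/\log N .
\end{equation}
With \eqref{entn}, this gives the following principle for arbitrary measurable sets $Y_n$:
\begin{equation}\label{transfer}
\text{if $(\one_{Y_n}b_nP_n)$ is relatively weakly compact in $L^1$, so is $(\one_{Y_n}b_nP_n')$.}
\end{equation}

\subsection{Interior domain}
Let $L_n=\bar b*F^n$ and $L=\bar b*F$, with convolution in $v$.

\begin{lemma}\label{L:strong}
For bounded $\xi(v)$, $\int F^n\xi\,dv\to\int F\xi\,dv$ in $L^1(D)$. Also $L_n\to L$ in $L^1(\OO_T^R)$.
\end{lemma}

\begin{proof}
Let $f^n=\varphi\min(F^n,\lambda)$ with $\varphi\in C_c^\infty(D)$ and $0\le\varphi\le1$. Then
\[
\T f^n=\varphi\one_{F^n<\lambda}\Q_n+\min(F^n,\lambda)\T\varphi .
\]
Since $\one_{F^n<\lambda}b_nP_n\le\lambda bF^n_*$, \eqref{lin} and \eqref{transfer} show that $\T f^n$ is uniformly integrable on $\OO_T^R$. It is thus the sum of a uniformly bounded term and a term as small as we like in $L^1$. By Lemma \ref{L:avg}, $\int_{V_R}f^n\xi\,dv$ is relatively compact in $L^2(D)$. By \eqref{bound}, we can choose $\lambda,R,\varphi$ so that $F^n-f^n\one_{V_R}$ is uniformly small in $L^1$. This proves the first claim.

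By \eqref{cutoff} and \eqref{bound}, large $v_*$ contribute uniformly little to $L_n$ and $L$ in $L^1(\OO_T^R)$. On a ball, the map $v_*\mapsto\bar b(\cdot-v_*)\in L^1(\{|v|\le R\})$ is uniformly continuous. It is therefore a uniform limit of step functions, and the first claim applies to these.
\end{proof}

After a further extraction,
\begin{equation}\label{sup}
\sup_n\int F^n\,dv<\infty\ \text{ a.e. in }D,\qquad\sup_n\int_0^\ell L_n\,ds<\infty\ \text{ on almost every chord.}
\end{equation}
Let $X_j=\{(t,x):\sup_n\int F^ndv\le j\}$ and $Y_j=X_j\times\{b+|v|^2+|v_*|^2\le j\}$. The sets $Y_j$ increase to a set of full measure.

\begin{lemma}\label{L:prod}
In $L^1(Y_j)$ we have $b_nP_n\weak bFF_*$ and $b_nP'_n\weak bF'F'_*$.
\end{lemma}

\begin{proof}
By \eqref{bound}, the products $F^nF^n_*$ have bounded mass, energy and entropy on $X_j\times\R^6$. They are therefore weakly compact in $L^1$, and $F^nF^n_*-P_n\to0$ in $L^1$. Test against a bounded function $\varphi(t,x)\xi(v)\eta(v_*)$. The two velocity averages that appear are bounded on $X_j$ and converge strongly, so the weak limit is $FF_*$. The collision symmetry gives the limit of $P'_n$. On $Y_j$, the kernel $b_n$ equals the bounded function $b$ once $n\ge j$.
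\end{proof}

Since $e$ is convex and lower semicontinuous, letting $n\to\infty$ on $Y_j$ and then $j\to\infty$ gives
\begin{equation}\label{lsc}
\int_0^t\mathcal D(F)\,d\tau\le\liminf_n\frac14\int_{\OO_t\times\R^3\times\Sp}b_n\,e(P'_n,P_n)<\infty .
\end{equation}

\subsection{Boundary part}
Let $E_K$ be the union of the chords with $|v|\le K$ and $\sup_n\int_0^\ell L_n\,ds\le K$. By \eqref{sup}, these sets exhaust $\OO_T$ up to a null set.

\begin{lemma}\label{L:good}
The gain and loss parts of $\Q(F,F)$ belong to $L^1(E_K)$, and $\Q_n\weak\Q(F,F)$ in $L^1(E_K)$.
\end{lemma}

\begin{proof}
Since $dF^n/ds\ge-L_nF^n$, we have $F^n(s)\le e^KF^n(\ell)$ on the chords of $E_K$. Hence
\[
\int_{E_K}\one_{F^n>\lambda}F^nL_n\le Ke^K\int_{\Gamma_+^T}\one_{F^n>\lambda e^{-K}}F^n\,dm .
\]
By \eqref{bound}, the right side tends to $0$ as $\lambda\to\infty$, uniformly in $n$. Now
\[
b_nP_n\le\lambda bF^n_*+\one_{F^n>\lambda}bF^nF^n_* .
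\]
By \eqref{lin}, $b_nP_n$ is thus relatively weakly compact in $L^1(E_K\times\R^3\times\Sp)$. So is $b_nP_n'$, by \eqref{transfer}. Lemma \ref{L:prod} identifies the limits.
\end{proof}

Integration along chords is bounded from $L^1(E_K)$ to $L^1(E_K)$, and also to $L^1$ of the corresponding part of $\Gamma^t_+$, for each $t\le T$. We may therefore pass to the weak limit in \eqref{app}. After a change on a null set,
\begin{equation}\label{mild}
F(s)=F_{\rm in}+\int_0^s\Q(F,F)\qquad\text{on almost every chord.}
\end{equation}
This formula defines $F(t)$ for every $t$, and $\gamma_+F$ as the end value. It also identifies the limit of $F^n$ on $\Gamma^t_+$, where the sequence is weakly compact by \eqref{bound}. Thus
\begin{equation}\label{trace}
F^n\weak F\quad\text{in }L^1(\Gamma_+^t)\quad\text{for every }t .
\end{equation}

The loss term divided by $1+F$ is at most $L\in L^1(\OO_T^R)$. By \eqref{gl} and \eqref{lsc}, the gain term divided by $1+F$ is also in $L^1(\OO_T^R)$. The chain rule in \eqref{mild} and Lemma \ref{L:green} now give the identity required in Definition \ref{def}.

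\subsection{Conservation laws}
Inequality \eqref{ent} follows from \eqref{entn}, \eqref{lsc}, \eqref{trace} and the convexity of $h$. With \eqref{young}, it gives the bounds in the theorem.

Extend $F$ by zero outside $\Omega$ and fix $t_0$. By \eqref{mild}, $F(t,x+(t-t_0)v,v)\to F(t_0,x,v)$ a.e.\ as $t\to t_0$. The bounds and Vitali's theorem give $F\in C([0,\infty);L^1(\OO))$.

It remains to pass to the limit in \eqref{cons}. By \eqref{bound}, the weak convergences in $\OO_t$ and on $\Gamma_+^t$ hold with the weight $w$. For $\xi=1$ we obtain
\[
\Big[\int_\OO F\varphi\Big]_0^t+\int_0^t\!\!\int_{\partial\Omega}\varphi\;\mathrm n\cdot\int v\,\gamma F\,dv=\int_{\OO_t}F\,(\partial_t\varphi+v\cdot\nabla\varphi).
\]
This is local conservation of mass, together with the formula for the normal trace. The choice $\xi=v$, $\varphi=1$ gives global conservation of momentum. The choice $\xi=v$, $\varphi\in C_c^\infty(D)$ gives the local law, with $\mathbf W$ a weak-$*$ limit of $\int v\otimes v\,(F^n-F)\,dv$. Finally, $\xi=|v|^2$, $\varphi=1$ and lower semicontinuity give the energy inequality. Theorem \ref{T1} is proved.\qed

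\section{Proof of Theorem \ref{T2}}

Fix a sequence $\eps\to0$ and an arbitrary $T$. Constants may depend on $T$, and extractions are again diagonal in $T$. We drop the index $\eps$, except on $g_\eps$ and $\tilde g_\eps$.

Let $\|\cdot\|_r$ be the norm of $L^r(M\,dv)$, and let $\LL^r=L^r(\OO_T;M\,dv\,dx\,dt)$. Let $\aav\cdot$ be the integral against the finite measure $d\Lambda=bMM_*\,dv\,dv_*d\omega$. We abbreviate ``bounded in $L^1$ and uniformly integrable'' to u.i. By (K1), for each $\lambda\ge0$,
\begin{equation}\label{weight}
\int e^{\lambda w_*}bM_*\,dv_*d\omega\le C_\lambda w .
\end{equation}

\subsection{The linearized operator}

\begin{lemma}\label{L:lin}
{\rm(a)} For $1<p<\infty$ we have $\hat A,\hat B\in L^p(aM)$ and
\[
\|f-\Pi f\|_{L^p(aM)}\le C\|[f]\|_{L^p(\Lambda)}\qquad\text{for }f\in L^p(aM).
\]
{\rm(b)} There are $1<p<r<2$ such that $\|f_1(v)f_2(v_*)\|_{L^p(\Lambda)}\le C\|f_1\|_r\|f_2\|_r$.
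\end{lemma}

\begin{proof}
(a) We have $a^{-1}\cL=I+\mathcal K^--2\mathcal K^+$, where $\mathcal K^-f=a^{-1}\int f_*\bar bM_*dv_*$. Both $\mathcal K^\pm$ are contractions on $L^1(aM)$ and on $L^\infty$. Both are compact on $L^2(aM)$. For $\mathcal K^+$ this is (K4). For $\mathcal K^-$, cutting its symmetric kernel at height $N$ gives a Hilbert--Schmidt operator, with an error tending to $0$ by (K3) and Schur's test. Krasnoselskii's theorem \cite{K} says that an operator compact on $L^2$ and bounded on $L^1$ and $L^\infty$ is compact on every $L^p$, $1<p<\infty$. So $a^{-1}\cL$ is Fredholm of index zero on each $L^p(aM)$. It is symmetric, since $\av{f_1\cL f_2}=\frac14\aav{[f_1][f_2]}$.

If $f\in L^2(aM)$ and $\cL f=0$, then $[f]=0$ $\Lambda$-a.e. For almost every $v+v_*$ and $|v-v_*|$, the function $\kappa\mapsto f+f_*$ is then fixed by averaging against $\hat b/\int\hat b$. By the Funk--Hecke formula it is constant, since Legendre polynomials of positive degree are less than $1$ on $(-1,1)$. Thus $f$ is a collision invariant, that is, $f\in\cN$ \cite[Ch.~3]{CIP}. The null space is therefore $\cN$ for $p\ge2$, and also for $p<2$ by duality and index zero.

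By (K2), $\Pi$ is bounded on $L^p(aM)$, and $A/a,B/a\in L^p(aM)$. Since $A,B\perp\cN$, the Fredholm alternative gives $\hat A$ and $\hat B$. It also gives $\|f-\Pi f\|_{L^p(aM)}\le C\|a^{-1}\cL f\|_{L^p(aM)}$, and Jensen's inequality concludes.

(b) Choose $\varsigma\in(1,2)$ with $|z|^\gamma\one_{|z|<1}\in L^\varsigma(\R^3)$. Take $p>1$ so close to $1$ that $r=2\varsigma p/(2\varsigma-1)<2$. On $|v-v_*|<1$, apply Young's convolution inequality to $|f_i|^pM\in L^{r/p}(dv)$. Elsewhere $|v-v_*|^\gamma\le ww_*$, and H\"older's inequality suffices.
\end{proof}

From now on, $p$ and $r$ are as in (b).

\subsection{Entropy bounds}
Define
\begin{gather*}
\phi=\tfrac2\eps(\sqrt G-1),\qquad q=\tfrac2{\eps^2}\big(\sqrt{G'G'_*}-\sqrt{GG_*}\big),\\
f=\tfrac1\eps\big(\min(G,2)-1\big)\one_{|v|\le\eps^{-1/4}},\qquad\chi=\one_{\{G<2,\ |v|\le\eps^{-1/4}\}} .
\end{gather*}
Then $|f|\le\min(2|\phi|,1/\eps)$, and
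\begin{equation}\label{ident}
[\phi]/\eps=q-\tfrac12(\phi'\phi'_*-\phi\phi_*).
\end{equation}
The right side of \eqref{ent} is at most $(C_0+C_1)\eps^3$. Since $(\sqrt z-1)^2\le h(z)$ and $4(\sqrt y-\sqrt z)^2\le e(y,z)$, we obtain
\begin{equation}\label{bds}
\sup_t\int_\Omega\av{\phi^2}\le C,\qquad
\frac14\int_D\aav{q^2}\le\frac1{\eps^4}\int_0^T\mathcal D(F)\le C,\qquad
\int_{\Gamma^T_\pm}f^2M\,dm\le C\eps .
\end{equation}
For $\lambda\ge2$, we have $h(G)\ge\lambda wG/2$ where $G>e^{\lambda w}$. Hence
\begin{equation}\label{tail}
\int_D\av{wG\one_{G>e^{\lambda w}}}\le C\eps^2/\lambda .
\end{equation}
We also have
\begin{equation}\label{close}
\sup_t\int_\Omega\av{w^2(|g_\eps-f|+|\tilde g_\eps-f|)}\le C\sqrt\eps .
\end{equation}
Indeed, for $|v|\le\eps^{-1/4}$ both differences are at most $Ch(G)/\eps$. For larger $v$ they are at most $(1+G)/\eps$, and we use \eqref{young} and the Gaussian tail.

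Apply Lemma \ref{L:green} to $F/(1+F)$. For fixed $v$, the function $f$ is a Lipschitz, piecewise smooth function of this quantity. So $f$ is absolutely continuous on almost every chord, its end values are given by the traces of $F$, and
\begin{equation}\label{eqf}
\T f=S:=\frac\chi{\eps^2}\int(G'G'_*-GG_*)\,bM_*\,dv_*d\omega
=\chi\int\Big(q\sqrt{GG_*}+\frac{\eps^2}4q^2\Big)bM_*\,dv_*d\omega .
\end{equation}
In particular, \eqref{green} holds for $f$ between any two times.

\subsection{Absence of concentrations}

\begin{lemma}\label{L:x}
Let $\xi\in L^2(M\,dv)$ and $\delta>0$. For small $\eps$, the averages $\av{\xi f}$ and $\av{\xi|f|}$ lie within distance $\delta$, in $L^2(D)$, of a fixed bounded subset of $L^2_tH^{1/2}_x$. Moreover, $\|\phi\|_r^2$ is u.i.\ on $D$.
\end{lemma}

\begin{proof}
By \eqref{bds} and density, we may take $\xi$ bounded and supported in some $V_R$. Split $S=S_1+S_2$, where
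\[
S_1=\chi\int q\sqrt{GG_*}\,\one_{G_*\le e^{\lambda w_*}}\,bM_*\,dv_*d\omega .
\]
The Cauchy--Schwarz inequality, with \eqref{weight}, \eqref{bds} and \eqref{tail}, gives
\[
\|w^{-1/2}S_1\|_{\LL^2}\le C_\lambda,\qquad\|S_2\|_{\LL^1}\le C\eps(\lambda^{-1/2}+\eps).
\]
Apply Lemma \ref{L:avg} with $N=1/\eps$ to $f$, and to $|f|$, whose derivative is $S\operatorname{sgn}f$. It gives $\|\rho_1\|_{L^2_tH_x^{1/2}}\le C_\lambda$ and $\|\rho_2\|_{L^2}^2\le C(\eps+\lambda^{-1/2})$. Taking $\lambda$ large proves the first claim.

Let $\rho=\av{|f|}$. For each $t$, the set $\{x:\rho>N\}$ has measure at most $C/N^2$. Since $H^{1/2}(\R^3)\subset L^3$, we get $\|\rho\one_{\rho>N}\|_{L^2(D)}\le\delta+C_\delta N^{-1/3}$ for small $\eps$. So $\rho^2$ is u.i. For $R\le\eps^{-1/4}$,
\[
\|\phi\|_1\le C_{\lambda,R}\,\rho+\av{|\phi|\one_{|v|>R}}+\av{|\phi|\one_{G>e^{\lambda w}}} .
\]
By \eqref{bds} and \eqref{tail}, the last two terms are uniformly small in $L^2(D)$ when $R$ and $\lambda$ are large. Hence $\|\phi\|_1^2$ is u.i. Interpolation with the bound on $\int_D\|\phi\|_2^2$ shows that $\|\phi\|^2_r$ is u.i.
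\end{proof}

\begin{lemma}\label{L:relax}
Let $U=(\Pi\phi)^2+|\phi-\Pi\phi|/\eps$. For every $\lambda$, the family $e^{\lambda w}U$ is u.i.\ in $\LL^1$. Moreover $\chi\phi^2\le8U$, and
\begin{equation}\label{bad}
\eps^{-2}(1-\chi)\big(e^{\lambda w}+wG\big)\to0\quad\text{in }\LL^1 .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{L:lin}, \eqref{ident} and $|\Pi\phi|\le Cw^2\|\phi\|_r$ give
\[
\|U\|_{L^p(aM)}\le CJ,\qquad J=\aav{q^2}^{1/2}+\|\phi\|_r^2 .
\]
The family $J$ is u.i.\ on $D$ by \eqref{bds} and Lemma \ref{L:x}. For $E\subset\OO_T$, H\"older's inequality and (K2) give
\[
\av{\one_Ee^{\lambda w}U}\le C_\lambda J\,\av{\one_E}^{(p-1)/(2p)} .
\]
The last factor is at most $1$, and it is small in measure on $D$ when $E$ is small. This proves the first claim.

Next, $\min(\phi^2,\eps^{-2})\le2U$. It follows that $\chi\phi^2\le8U$, and that $\eps^{-2}\le4U$ on $\{G\ge2\}$. This set has measure $O(\eps^2)$ by \eqref{bds}. So $\eps^{-2}e^{\lambda w}\one_{G\ge2}\to0$ in $\LL^1$, and the Gaussian tail takes care of $|v|>\eps^{-1/4}$. Finally, $wG\le we^{\lambda w}+wG\one_{G>e^{\lambda w}}$. Use \eqref{tail}, and let $\eps\to0$ and then $\lambda\to\infty$.
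\end{proof}

Where $\chi=1$ we have $f=\phi+\eps\phi^2/4$. Elsewhere $|f-\phi|\le6(1+\sqrt G)/\eps$. By \eqref{bad},
\begin{equation}\label{expand}
w^3\Big(\frac{f-\phi}\eps-\frac{\chi\phi^2}4\Big)\to0\ \text{ in }\LL^1,
\qquad\text{and so}\qquad w^3\,\frac{f-\Pi\phi}\eps\ \text{ is u.i.\ in }\LL^1 .
\end{equation}
Since $A,B\perp\cN$, the fluxes $\eps^{-1}\av{Af}$ and $\eps^{-1}\av{Bf}$ are u.i.\ on $D$.

\begin{lemma}[Conservation defects]\label{L:defect}
For $\xi\in\cN$, $\eps^{-1}\av{\xi S}\to0$ in $L^1(D)$.
\end{lemma}

\begin{proof}
By the collision symmetries, $\aav{\xi\chi\chi_*\chi'\chi'_*(G'G'_*-GG_*)}=0$. We may therefore insert the factor $1-\chi_*\chi'\chi'_*$ in \eqref{eqf}. As $|\xi|\chi\le C\eps^{-1/2}$, we obtain
\[
\frac{|\av{\xi S}|}\eps\le C\sqrt\eps\,\aav{q^2}
+\frac2\eps\big\langle\!\big\langle|\xi q|\big(\sqrt{G_*}(1-\chi_*)+(1-\chi')+(1-\chi'_*)\big)\big\rangle\!\big\rangle .
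\]
Use Cauchy--Schwarz, the bound $\xi^2\le C(w'w'_*)^4$, the symmetries and \eqref{weight}. They bound the last term by
\[
C\aav{q^2}^{1/2}\av{\eps^{-2}(1-\chi)(wG+w^5)}^{1/2},
\]
which tends to $0$ in $L^1(D)$ by \eqref{bds} and \eqref{bad}.
\end{proof}

\subsection{Strong convergence}
The Helmholtz decomposition writes $L^2(\Omega)^3$ as the orthogonal sum of $\nabla H^1(\Omega)$ and the closure of the divergence-free fields in $C_c^\infty(\Omega)$ \cite[Ch.~I]{Te}. Also $\av{|v|^2(|v|^2-5)}=0$. Hence $L^2(\Omega;\cN)=\mathcal H_s\oplus\mathcal H_a$ orthogonally, where the two spaces are the closures of the sets of functions
\begin{align*}
\Psi_s&=\Phi\cdot v+\tfrac12\vartheta\,(|v|^2-5),&&\Phi,\vartheta\in C_c^\infty(\Omega),\ \operatorname{div}\Phi=0,\\
\Psi_a&=\tfrac13|v|^2W_1-\tfrac53v\cdot\nabla W_0,&&W_0,W_1\in C_c^\infty(\R^3).
\end{align*}

\emph{Slow modes.} Since $v\cdot\nabla\Psi_s=A:\nabla\Phi+B\cdot\nabla\vartheta$, Green's formula gives
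\begin{equation}\label{slow}
\Big[\int_\Omega\av{f\Psi_s}\Big]_0^t=\frac1\eps\int_0^t\!\!\int_\Omega\big(\av{Af}:\nabla\Phi+\av{Bf}\cdot\nabla\vartheta+\av{S\Psi_s}\big).
\end{equation}
By \eqref{expand} and Lemma \ref{L:defect}, the left side is equicontinuous in $t$. We apply the Arzel\`a--Ascoli theorem, \eqref{bds} and density. Along a subsequence, there is a bounded, weakly continuous $g:[0,T]\to\mathcal H_s$ such that
\begin{equation}\label{unif}
\int_\Omega\av{f\Psi}\to\int_\Omega\av{g\Psi}\quad\text{uniformly on }[0,T],\ \text{for all }\Psi\in\mathcal H_s .
\end{equation}
Thus $g=u\cdot v+\frac12\theta(|v|^2-5)$, and the extension of $u$ by zero is divergence free in $\R^3$.

\emph{Acoustic modes.} Let $W$ solve $\partial_s^2W=\frac53\Delta W$ in $\R^3$ with Cauchy data $(W_0,W_1)$. Put $\Psi(s)=\frac13|v|^2\partial_sW-\frac53v\cdot\nabla W$. Then $\Psi(0)=\Psi_a$, and
\[
(\partial_s+v\cdot\nabla)\Psi=\tfrac23B\cdot\nabla\partial_sW-\tfrac53A:\nabla^2W .
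\]
By the strong Huygens principle, $\Psi(s_0)=0$ on $\bar\Omega$ for some $s_0$. Apply Green's formula on the time interval $t<\tau<t+\eps s_0$, with the test function $M\Psi((\tau-t)/\eps)$. It gives
\[
\eps\Big|\int_\Omega\av{f(t)\Psi_a}\Big|\le C\int_t^{t+\eps s_0}\mathcal R(\tau)\,d\tau,
\]
where
\[
\mathcal R=\int_{\partial\Omega}\av{w^2|v\cdot\mathrm n|\,|f|}\,d\sigma+\int_\Omega\big(|\av{Af}|+|\av{Bf}|+|\av{vS}|+|\av{|v|^2S}|\big)\,dx .
\]
By \eqref{bds}, \eqref{expand} and Lemma \ref{L:defect}, used on $(0,T+1)$, we have $\|\mathcal R\|_{L^1(0,T+1)}=O(\sqrt\eps)$. Integrating in $t$ shows that $\int_\Omega\av{f\Psi_a}\to0$ in $L^1(0,T)$.

By \eqref{bds} and density, it follows that $\int_\Omega\av{(f-g)\Psi}\to0$ in $L^2(0,T)$ for \emph{every} $\Psi\in L^2(\Omega;\cN)$. Let $\pi_j$ be finite-rank orthogonal projections of this space that increase to the identity. Then $\pi_j(\Pi f-g)\to0$ in $\LL^2$ for each $j$. Since $H^{1/2}(\R^3)$ restricts compactly to $L^2(\Omega)$, Lemma \ref{L:x} gives $\lim_j\limsup_\eps\|(I-\pi_j)\Pi f\|_{\LL^2}=0$. Hence $\Pi f\to g$ in $\LL^2$.

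By \eqref{expand}, both $f-\Pi\phi$ and its projection $\Pi f-\Pi\phi$ tend to $0$ in $\LL^1$ with the weight $w^2$. So $f\to g$ in that space. By \eqref{close} and \eqref{expand}, the same holds for $g_\eps$ and $\phi$. This is the strong convergence in the theorem. Since $\|\phi\|_r^2$ is u.i., Vitali's theorem also gives
\begin{equation}\label{strong}
\phi\to g\quad\text{in }L^2(D;L^r(M\,dv)).
\end{equation}

In \eqref{unif}, take $\Psi=v\cdot\mathbf P\Phi$ and $\Psi=\frac12\vartheta(|v|^2-5)$, with $\Phi,\vartheta$ smooth on $\bar\Omega$. With \eqref{close}, this proves the convergences in $C([0,\infty);\mathcal D'(\R^3))$. At $t=0$ they give $(u,\theta)(0)=(u_0,\theta_0)$.

\subsection{The Dirichlet condition and the energy inequality}
Extract so that $q\weak\bar q$ in $L^2(dt\,dx\,d\Lambda)$. By Lemma \ref{L:relax}, $\int_D\av{w(\sqrt G-1)^2+w(1-\chi)}\to0$. With \eqref{weight}, this gives $\chi\sqrt{GG_*}\to1$ in $L^2(dt\,dx\,d\Lambda)$. Hence $S\weak\int\bar q\,bM_*\,dv_*d\omega$ in $\LL^1$.

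Pass to the limit in \eqref{green} with $\psi\in C_c^\infty((0,T)\times\R^3\times\R^3)$. The boundary terms vanish by \eqref{bds}. With $u,\theta,\bar q$ extended by zero, we obtain
\begin{equation}\label{limit}
A:\nabla u+B\cdot\nabla\theta=v\cdot\nabla g=\int\bar q\,bM_*\,dv_*d\omega\qquad\text{in }\mathcal D'((0,T)\times\R^3\times\R^3).
\end{equation}
The right side is square integrable for bounded $v$. So $\nabla u+\nabla u^{\mathsf t}$ and $\nabla\theta$ belong to $L^2((0,T)\times\R^3)$. Since $\operatorname{div}u=0$, Plancherel's theorem gives $\int|\nabla u+\nabla u^{\mathsf t}|^2=2\int|\nabla u|^2$. Thus $u$ and $\theta$ lie in $L^2_tH^1(\R^3)$ and vanish outside $\Omega$. In other words, they lie in $L^2_tH^1_0(\Omega)$.

By rotation invariance and the definitions of $\nu$ and $k$,
\begin{equation}\label{iso}
\av{\hat A\,v\cdot\nabla g}=\nu(\nabla u+\nabla u^{\mathsf t}),\qquad\av{\hat B\,v\cdot\nabla g}=\tfrac52k\nabla\theta .
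\end{equation}
Put $\eta=\hat A:\nabla u+\hat B\cdot\nabla\theta$, so that $\cL\eta=v\cdot\nabla g$. By \eqref{limit} and the symmetries of $\bar q$,
\[
\av{\eta\cL\eta}=\aav{\eta\bar q}=-\tfrac14\aav{[\eta]\bar q}\le\tfrac12\av{\eta\cL\eta}^{1/2}\aav{\bar q^2}^{1/2}.
\]
Therefore, by \eqref{iso} and \eqref{bds},
\[
\int_0^t\!\!\int_\Omega\big(\nu|\nabla u|^2+\tfrac52k|\nabla\theta|^2\big)=\int_0^t\!\!\int_\Omega\av{\eta\cL\eta}
\le\frac14\int_0^t\!\!\int_\Omega\aav{\bar q^2}\le\liminf_\eps\frac1{\eps^4}\int_0^t\mathcal D(F).
\]
Along a subsequence $g_\eps\to g$ a.e., so $\eps^{-2}h(G)\to g^2/2$ a.e. Also $\frac12\av{g^2}=\frac12|u|^2+\frac54\theta^2$. Fatou's lemma and \eqref{ent}, divided by $\eps^3$, give \eqref{energy} for almost every $t$. Weak continuity extends it to every $t$.

\subsection{The fluid equations}
Let $\zeta$ be a component of $A$ or $B$, and $\hat\zeta$ the corresponding component of $\hat A$ or $\hat B$. Then $\av{\zeta\phi}=\av{\hat\zeta\cL\phi}=-\aav{\hat\zeta[\phi]}$. By \eqref{ident} and \eqref{expand},
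\[
\frac1\eps\av{\zeta f}=-\aav{\hat\zeta q}+\frac12\aav{\hat\zeta(\phi'\phi'_*-\phi\phi_*)}+\frac14\av{\zeta\chi\phi^2}+o(1)\quad\text{in }L^1(D).
\]
The first term converges weakly to $-\av{\hat\zeta\,v\cdot\nabla g}$, by \eqref{limit}. The third converges to $\frac14\av{\zeta g^2}$, by Lemma \ref{L:relax} and Vitali's theorem. The second converges to $\frac12\aav{\hat\zeta(g'g'_*-gg_*)}$, by \eqref{strong} and Lemma \ref{L:lin}. Squaring $g'+g'_*=g+g_*$ gives $g'g'_*-gg_*=-\frac12[g^2]$, so this last limit also equals $\frac14\av{\zeta g^2}$. Hence
\[
\eps^{-1}\av{\zeta f}\weak\tfrac12\av{\zeta g^2}-\av{\hat\zeta\,v\cdot\nabla g}\quad\text{in }L^1(D).
\]
The Gaussian moments are $\frac12\av{Ag^2}=u\otimes u-\frac13|u|^2I$ and $\frac12\av{Bg^2}=\frac52u\theta$. With \eqref{iso} and Lemma \ref{L:defect}, the limit of \eqref{slow} is
\[
\Big[\int_\Omega\big(u\cdot\Phi+\tfrac52\theta\vartheta\big)\Big]_0^t
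=\int_0^t\!\!\int_\Omega\Big(\big(u\otimes u-\nu(\nabla u+\nabla u^{\mathsf t})\big):\nabla\Phi+\tfrac52(u\theta-k\nabla\theta)\cdot\nabla\vartheta\Big).
\]
This is the weak formulation of \eqref{NSF}. Theorem \ref{T2} is proved.\qed

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, A global existence theorem for the initial-boundary value problem for the Boltzmann equation when the boundaries are not isothermal, Arch. Ration. Mech. Anal. 125 (1993).
\end{thebibliography}

\end{document}
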